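\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\pf}{\noindent{\bf Proof:\ \ }}
\newcommand{\fin}{\hfill$\blacksquare$\medskip}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{Morita Equivalence for Rings of Differential Operators
on Curves with Several Branches}
\author{Claude}
\date{Autonomous unpublished manuscript}
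\maketitle

\begin{center}
key words: Singular Curves, Differential Operators, Morita Equivalence,
Systems of Subspaces.
\end{center}

\begin{abstract}
We classify irreducible affine curves with arbitrary singularities, over an
algebraically closed field of characteristic zero, up to Morita equivalence of
their rings of differential operators. A complete invariant consists of the
normalization, the sets of its points that are identified on the curve and, for
each such set, a finite family of indecomposable representations of a star
quiver. We determine all the values taken by this invariant, and those taken on
Gorenstein curves. We also characterize the finite dimensional algebras that
occur as the factor of the ring of differential operators by its smallest
nonzero ideal.
\end{abstract}

\section{Introduction}

In \cite{SS} Smith and Stafford proved that the ring $\D(X)$ of differential
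operators on an irreducible affine curve $X$, over an algebraically closed
field of characteristic zero, is a finitely generated Noetherian domain,
whatever the singularities of $X$ may be (see also \cite{Mu}). They showed that
$\D(X)$ has a smallest nonzero ideal, with a finite dimensional factor algebra
$H(X)$. They also showed that, if $\nu:Y\to X$ is the normalization, then
$\D(X)$ and $\D(Y)$ are Morita equivalent exactly when $\nu$ is injective.

Two classification problems arise from these results. The first asks when
$\D(X)$ and $\D(X')$ are isomorphic. It was studied by Makar-Limanov \cite{ML}
and Letzter \cite{Le}, among others, and its solution was completed by Berest
and Wilson \cite{BW1}. The second asks when these rings are Morita equivalent,
a relation called differential equivalence in the survey \cite{BW2}. For curves
with one branch at every point, the theorem of Smith and Stafford reduces it to
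the smooth case. Ben-Zvi and Nevins \cite{BN} extended this reduction to higher
dimensions.

When some point has several branches, $\D(X)$ is no longer simple. The algebra
$H(X)$ was investigated in this case by Brown \cite{Br} and by Cannings and
Holland \cite{CH2,CH3}. The latter authors related $H(X)$ to systems of
subspaces of a vector space. In \cite{CH3} they prove that every finite
dimensional algebra is a diagonal block of some triangular algebra $H(X)$, they
classify the Morita classes of $H(X)$ for curves with few branches, and they
show how to lift Morita equivalences from $H(X)$ to $\D(X)$.

A classification also requires knowing what an arbitrary equivalence must
preserve, and as far as we know this has not been determined. The algebra
$H(X)$ is not enough, even together with the normalization and the fibres of
$\nu$ (Example \ref{lines}). The semigroups of values of the singular points
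are not enough either (Example \ref{cusps}).

Here we solve the second problem with no restriction on the singularities. To a
point $x$ with $r\geq 2$ branches we attach a representation of the star quiver
with $r$ arms, and we call the set of its indecomposable summands the {\it
type} of $x$. Our main result, Theorem \ref{main}, says that $\D(X)$ and
$\D(X')$ are Morita equivalent if and only if some isomorphism between the
normalizations preserves the fibres of the normalization maps and the types.

Section 2 describes the representations attached to a curve and the
equivalences that they produce. The technique of that section comes from
\cite{SS,CH1,CH2,CH3}, and we give proofs in order to have the statements in
the form that we need. The new part begins in Section 3, where we recover the
marked normalization and the types from the category of modules. In Section 4
we characterize the algebras $H(X)$ and the classes that contain a Gorenstein
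curve, and we compute some types of plane singularities.

\section{Differential Operators and Representations}

Let $k$ be an algebraically closed field of characteristic zero. Curves are
affine, reduced and irreducible, and all isomorphisms and equivalences are
$k$-linear.

Fix a smooth curve $Y$ with coordinate ring $A$ and function field $F$. A
closed point $p\in Y$ has a maximal ideal $\m_p\subset A$ and a valuation
$v_p$. Let $\D(F)$ be the ring of differential operators on $F$ and let $Q$ be
its division ring of fractions. For $k$-subspaces $V,W\subseteq A$ we put
$$\D(V,W)=\{\theta\in\D(F);\ \theta(V)\subseteq W\},\qquad \D(V)=\D(V,V).$$
The ring $D=\D(A)=\D(Y)$ is a simple hereditary Noetherian domain, and it is
projective as a left $A$-module (see \cite[Chapter 15]{MR}). The right modules
$\delta_p=D/\m_pD$ are simple, pairwise non isomorphic, and have endomorphism
ring $k$. If $X$ is a curve with normalization $Y$ and coordinate ring
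$R\subseteq A$, then $\D(X)=\D(R)$ is a Noetherian domain with division ring of
fractions $Q$ (see \cite{SS}).

\begin{definition}
A {\rm representation} $M$ consists of finite dimensional vector spaces $M_0$
and $M_p$, for $p\in Y$, almost all zero, and linear maps $\pi_p:M_0\to M_p$. A
morphism is a family of linear maps commuting with the $\pi_p$. We say that $M$
is {\rm supported on} $b\subset Y$ if $M_p=0$ for $p\notin b$. We say that $M$
is {\rm reduced} if, for every $p$, the map $\pi_p$ is surjective and
$\bigcap_{q\neq p}\ker\pi_q=0$.
\end{definition}

Direct sums and direct summands of reduced representations are reduced. If $M$
is reduced, then $M_0$ is a subspace of $\bigoplus_pM_p$. A morphism between
reduced representations is determined by its component at $0$, and also by the
family of its components at the points $p$. In particular, there are no nonzero
morphisms between reduced representations supported on disjoint sets. The
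Krull--Schmidt theorem holds, and we denote by $\ind M$ the set of isomorphism
classes of indecomposable summands of $M$.

For a finite set $b\subset Y$ with at least two points, let $P_b$ be the
representation that has $k$ at $0$ and at each $p\in b$, with identity maps,
and is zero elsewhere.

\begin{remark}\label{projective}
Let $M$ be reduced and supported on $b$. Evaluation at $1$ gives
$\Hom(P_b,M)=M_0$. Every nonzero morphism $M\to P_b$ has a section, since it
sends some element of $M_0$ to $1$.
\end{remark}

We call a subspace $V\subseteq A$ {\it open} if it contains a nonzero ideal
$I=\prod_{p\in\Sigma}\m_p^{n_p}$. Put $E_p=A/\m_p^{n_p}$, so that
$V/I\subseteq\bigoplus_{p\in\Sigma}E_p$. Let $V_p^+$ be the projection of $V/I$
to $E_p$ and let $V_p^-=(V/I)\cap E_p$. The inverse images in $A$ of
$\bigoplus V_p^-$ and $\bigoplus V_p^+$ are open subspaces
$$V^-\subseteq V\subseteq V^+,$$
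and they do not change if $I$ is replaced by a smaller nonzero ideal. We say
that $V$ is {\it split} if $V^-=V^+$. These are the primary decomposable
subspaces of \cite{CH1}. The spaces
$$V_0=V/V^-,\qquad V_p=V_p^+/V_p^-\quad(p\in\Sigma),\qquad
V_p=0\quad(p\notin\Sigma),$$
with the natural projections, form a reduced representation $\rho(V)$. Note
that $V^+/V^-=\bigoplus_pV_p$.

For a finite dimensional space $G$, let $\Hom_p(A,G)$ be the space of linear
maps $A\to G$ that vanish on some power of $\m_p$. It is a right $D$-module by
composition.

\begin{lemma}\label{density}
The action of $D$ on $A$ induces an isomorphism
$D/ID\simeq\bigoplus_{p\in\Sigma}\Hom_p(A,E_p)$. Consequently, for an open
subspace $V\supseteq I$ we have
$$\D(A,V)=\D(A,V^-),\qquad \D(A,V)/ID\simeq\bigoplus_p\Hom_p(A,V_p^-),\qquad
\D(A,V)A=V^-.$$
\end{lemma}

\pf For an $A$-module $E$ of finite length supported at $p$, consider the map
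$E\otimes_AD\to\Hom_p(A,E)$ that sends $u\otimes\theta$ to
$a\mapsto\theta(a)u$. Both sides are exact in $E$, so it suffices to prove
bijectivity for $E=A/\m_p$. If $t$ is a local parameter at $p$, the powers of
$d/dt$ give a basis of $D/\m_pD$. They are sent to the functionals
$a\mapsto (d^ja/dt^j)(p)$, which form a basis of $\Hom_p(A,k)$. This proves the
first assertion.

Let $\theta\in D$ have components $\theta_p\in\Hom_p(A,E_p)$. By the Chinese
remainder theorem, the image of $\theta(A)$ in $A/I$ is
$\bigoplus_p\theta_p(A)$. Thus $\theta(A)\subseteq V$ if and only if
$\theta_p(A)\subseteq V_p^-$ for all $p$, and the three formulas follow. \fin

In particular, $\Hom_p(A,G)\simeq G\otimes_k\delta_p$.

\begin{proposition}\label{functor}
Let $V$ and $W$ be open subspaces.

\noindent{\rm (a)} Every $\theta\in\D(V,W)$ sends $V^+$ into $W^+$ and $V^-$
into $W^-$, and it induces a morphism $\rho(V)\to\rho(W)$. The resulting map
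$\D(V,W)\to\Hom(\rho(V),\rho(W))$ is surjective, with kernel $\D(V^+,W^-)$.

\noindent{\rm (b)} If $V$ is split, then $\D(V,A)\D(A,V)=D$ and
$\D(A,V)\D(V,A)=\D(V)$. Hence $\D(V)$ is Morita equivalent to $D$.

\noindent{\rm (c)} The smallest nonzero ideal of $\D(V)$ is
$J(V)=\D(V^+,V^-)$, and $\D(V)/J(V)\simeq\End(\rho(V))$.
\end{proposition}

\pf (a) Use the same ideal $I$ for $V$ and $W$. The operator $\theta$ is
continuous for the $v_p$-adic topology of $F$, for each $p\in Y$. Since $V^+$
is the intersection of the closures of $V$ for all these topologies, we get
$\theta(V^+)\subseteq W^+$. By Lemma \ref{density},
$$\theta(V^-)=\theta\,\D(A,V)A\subseteq\D(A,W)A=W^-.$$
An element of $V_p$ has a representative in $V^+$ that vanishes to arbitrarily
high order at the other points of $\Sigma$. By continuity, the induced map
$V^+/V^-\to W^+/W^-$ sends $V_p$ into $W_p$. It also sends $V_0$ into $W_0$, so
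it is a morphism. This morphism is zero exactly when
$\theta(V^+)\subseteq W^-$.

Conversely, let $u:\rho(V)\to\rho(W)$ be a morphism. Lift each $u_p$ to a
linear map $V_p^+\to W_p^+$ and extend it to an endomorphism of $E_p$. By Lemma
\ref{density}, some $\theta\in D$ induces all these endomorphisms. Then
$\theta$ induces $\bigoplus u_p$ on $V^+/V^-$, and so $\theta(V)\subseteq W$.

(b) The first product is a nonzero ideal of the simple ring $D$. For the second
one, note that $L=\D(A,V)$ is a nonzero right ideal of $D$, and hence it is
projective. The dual basis lemma gives $1=\sum\theta_i\eta_i$, with
$\theta_i\in L$, $\eta_i\in Q$ and $\eta_iL\subseteq D$. As $I\subseteq L$, we
have $\eta_i\in\D(F)$. As $LA=V$, we have $\eta_i(V)\subseteq A$.

(c) By (a), $J=J(V)$ is an ideal with the stated factor ring, and
$\D(V,A)=\D(V^+,A)$. Applying (b) to $V^+$ and using Lemma \ref{density}, we
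obtain
$$J=J\,\D(A,V^+)\D(V^+,A)\subseteq\D(A,V)\D(V,A)\subseteq J.$$
Let $\mathfrak a$ be a nonzero ideal of $\D(V)$. Then
$\D(V,A)\,\mathfrak a\,\D(A,V)$ is a nonzero ideal of $D$, so it equals $D$.
Therefore $\mathfrak a\supseteq J\mathfrak aJ=\D(A,V)\,D\,\D(V,A)=J$. \fin

\begin{corollary}\label{sufficient}
If $\ind\rho(V)=\ind\rho(W)$, then $\D(V)$ and $\D(W)$ are Morita equivalent.
\end{corollary}

\pf The ideal $\D(W,V)\D(V,W)$ of $\D(V)$ is nonzero, so it contains $J(V)$. By
Proposition \ref{functor}(a), its image in $\End(\rho(V))$ consists of the
endomorphisms that factor through a power of $\rho(W)$. By hypothesis the
identity is one of them, so the ideal is $\D(V)$. By symmetry
$\D(V,W)\D(W,V)=\D(W)$, and these two equalities give a Morita equivalence.
\fin

Now let $\nu:Y\to X$ be the normalization of a curve with coordinate ring $R$.
Then $R$ is open, and we may take its conductor as $I$. The Artinian ring $R/I$
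is the product of its localizations, which gives
$$\rho(R)=\bigoplus_x\rho_x,$$
with $\rho_x$ supported on the fibre $b_x=\nu^{-1}(x)$. If $b_x$ is a single
point, then $\rho_x=0$. Otherwise we call $x$ a {\it multibranch point}.

The representation $\rho_x$ depends only on the completed local ring $\OO$ of
$X$ at $x$, with its branches labelled by $b_x$. Indeed, let $\p_p$, for
$p\in b_x$, be the minimal primes of $\OO$ and put
$\q_p=\bigcap_{q\neq p}\p_q$. Inside the normalization
$\bigoplus_pk[[t_p]]$, the projection of $\OO$ to the factor $k[[t_p]]$ is
$\OO/\p_p$, and its intersection with this factor is $\q_p$. Thus
\begin{equation}\label{local}
(\rho_x)_0=\OO\Big/\sum_p\q_p,\qquad (\rho_x)_p=\OO/(\p_p+\q_p).
\end{equation}
At a multibranch point the residue map $\OO\to k$ defines a nonzero morphism
$\rho_x\to P_{b_x}$. By Remark \ref{projective}, $P_{b_x}$ is a summand of
$\rho_x$.

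\begin{definition}
The {\rm type} of a multibranch point $x$ is the finite set $\T_x=\ind\rho_x$.
\end{definition}

\section{The Morita Class of a Curve}

To prove that the types are invariant we need three facts. The first one
expresses the spaces $V_p$ in terms of the abstract ring $\D(V)$.

\begin{proposition}\label{bimodule}
Let $V$ be open, $J=J(V)$ and $S=\D(V^+)$. Let $\Delta_p$ be the right
$S$-module that corresponds to $\delta_p$ under the equivalence of Proposition
\ref{functor}{\rm (b)}. Then
$$S=\{\eta\in Q;\ J\eta\subseteq J\}\qquad\mbox{and}\qquad
S/J\simeq\bigoplus_pV_p\otimes_k\Delta_p,$$
the latter as $\D(V)$-$S$-bimodules.
\end{proposition}

\pf The ring $S$ is simple and $J$ is a nonzero right ideal of it, so $SJ=S$.
If $J\eta\subseteq J$, then $\eta\in SJ\eta\subseteq SJ=S$. This proves the
first formula.

The equivalence from right $S$-modules to right $D$-modules is the tensor
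product with $L=\D(A,V^+)$. By Proposition \ref{functor}(b),
$$\D(A,V^-)=\D(A,V^-)\D(V^+,A)L\subseteq JL\subseteq\D(A,V^-).$$
Hence Lemma \ref{density} gives
$$(S/J)\otimes_SL=\D(A,V^+)/\D(A,V^-)\simeq\bigoplus_p\Hom_p(A,V_p)
\simeq\bigoplus_pV_p\otimes_k\delta_p.$$
The middle isomorphism composes an operator $A\to V^+$ with the projection to
$V^+/V^-$, so it respects the left action of $\D(V)$. \fin

The second fact recovers the curve $Y$ with its marked points. Some argument is
needed, because an automorphism of the Weyl algebra need not permute the
modules $\delta_p$. We pass to positive characteristic, where the centre is
large. This method was used for the Weyl algebra by Tsuchimoto \cite{Ts} and by
Belov-Kanel and Kontsevich \cite{BK}.

We use the following result from \cite[Sections 1.3 and 2.2]{BMR}. Let $C$ be a
smooth affine curve over an algebraically closed field of positive
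characteristic, and let $C^{(1)}$ be its Frobenius twist. Then the ring of
crystalline differential operators on $C$, that is, the enveloping algebra of
its tangent Lie algebroid, is a finite module over its centre. This centre is
the coordinate ring of the cotangent bundle $T^*C^{(1)}$.

\begin{proposition}\label{marked}
Let $Y$ and $Y'$ be smooth curves with distinct points $p_1,\ldots,p_s\in Y$
and $p'_1,\ldots,p'_s\in Y'$, where $s\geq0$. Suppose that an equivalence from
right $\D(Y)$-modules to right $\D(Y')$-modules sends $\delta_{p_i}$ to a
module isomorphic to $\delta_{p'_i}$, for all $i$. Then there is an isomorphism
$Y\to Y'$ that sends $p_i$ to $p'_i$, for all $i$.
\end{proposition}

\pf Write $D'=\D(Y')$. By Morita theory we may identify $D'$ with
$e\Mat_n(D)e$, for a full idempotent $e$, in such a way that the equivalence is
$N\mapsto N^ne$.

Choose a finitely generated subring $B\subset k$ over which the projective
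completions of $Y$ and $Y'$ have smooth projective models with geometrically
connected fibres. We also require the points at infinity and the marked points
to extend to disjoint sections. Remove the sections at infinity, and let $D_B$
and $D'_B$ be the rings of crystalline differential operators of the resulting
affine curves over $B$. These are finitely generated Noetherian $B$-algebras,
flat over $B$, and their formation commutes with base change. So they are
subrings of $D$ and $D'$, and they exhaust these rings as $B$ grows.

After enlarging $B$, the idempotent $e$ lies in $\Mat_n(D_B)$ and we have
$1=\sum a_ieb_i$ in this ring. If the elements $g_j$ generate $\Mat_n(D_B)$ and
include $1$, then the elements $eb_ig_ja_le$, $ea_le$ and $eb_ie$ generate the
$B$-algebra $e\Mat_n(D_B)e$. Enlarging $B$ again, we may thus assume that
$D'_B=e\Mat_n(D_B)e$. The isomorphisms $\delta_{p_i}^ne\simeq\delta_{p'_i}$
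involve finitely presented modules, so we may assume that they are also defined
over $B$.

Let $\kappa$ be an algebraic closure of the residue field of a maximal ideal of
$B$. It has characteristic $\ell>0$. By base change, $D_\kappa$ and $D'_\kappa$
are Morita equivalent. Their centres are therefore isomorphic, by an
isomorphism that respects the annihilators of corresponding modules. Writing
$C=Y_\kappa^{(1)}$ and $C'=(Y'_\kappa)^{(1)}$, we obtain an isomorphism of
surfaces
$$\Phi:T^*C\longrightarrow T^*C'.$$
The reduction of $\delta_{p_i}$ is killed by the central elements $f^\ell$,
with $f$ vanishing at $p_i$. So its support lies in the fibre over $p_i$, which
is an affine line. As the module is finite over the centre and has infinite
dimension, its support is the whole fibre. Hence $\Phi$ maps the fibre over
$p_i$ onto the fibre over $p'_i$.

We claim that $C$ and $C'$ are isomorphic as marked curves. By L\"uroth's
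theorem, a smooth affine curve that receives a nonconstant morphism from
$\mathbb A^1$ is rational. It has only one point at infinity, so it is
$\mathbb A^1$. If $s=0$ and one of the curves is $\mathbb A^1$, then the other
is dominated by $\mathbb A^2$, and so it is also $\mathbb A^1$. In all other
cases, neither $C\setminus\{p_1,\ldots,p_s\}$ nor
$C'\setminus\{p'_1,\ldots,p'_s\}$ is $\mathbb A^1$. Then $\Phi$ and $\Phi^{-1}$
map every fibre into a fibre. Composing them with the zero sections and the
projections, we get mutually inverse morphisms between $C$ and $C'$ that
respect the marked points. This proves the claim. Since $\kappa$ is perfect,
$Y_\kappa$ and $Y'_\kappa$ are also isomorphic as marked curves.

The isomorphisms between the two projective models that respect the divisors at
infinity and the marked sections form a scheme of finite type over $B$. Its
image in $\operatorname{Spec}B$ is constructible and contains all closed
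points, so it contains the generic point. As $k$ is algebraically closed, this
scheme has a $k$-point over the inclusion $B\subset k$. \fin

Proposition \ref{bimodule} gives the spaces $V_p$, but not the space $V_0$. The
third fact shows that the summands $P_b$ make up for this. We say that a
representation is {\it admissible} if it is a finite sum $\bigoplus_bM^b$ over
pairwise disjoint finite sets $b$ with at least two points, where $M^b$ is
reduced, is supported on $b$, and has $P_b$ as a summand. The representation
$\rho(R)$ of a curve is admissible.

\begin{proposition}\label{reconstruct}
Let $M$ and $M'$ be admissible. Suppose that there is an algebra isomorphism
$\End(M)\simeq\End(M')$ under which the modules $M_p$ and $M'_p$ are
isomorphic, for every $p\in Y$. Then $M\simeq M'$.
\end{proposition}

\pf We rebuild $M$ from the algebra $H=\End(M)$ and the $H$-modules $M_p$.

For primitive idempotents $\varepsilon,\eta\in H$ we have
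$\varepsilon H\eta=\Hom(\eta M,\varepsilon M)$. Moreover,
$\varepsilon M\simeq\eta M$ if and only if $H\varepsilon\simeq H\eta$. Call
$\varepsilon$ {\it initial} if, for all primitive $\eta$, the condition
$\varepsilon H\eta\neq0$ implies $H\varepsilon\simeq H\eta$.

Let $\varepsilon M$ be isomorphic to a summand of $M^b$. By Remark
\ref{projective} it receives a nonzero morphism from $P_b$. So
$\varepsilon M\simeq P_b$ if $\varepsilon$ is initial. Conversely, an
indecomposable summand of $M$ with a nonzero morphism to $P_b$ must be
supported on $b$, and by the same remark it is isomorphic to $P_b$. Thus
$\varepsilon$ is initial exactly when $\varepsilon M$ is isomorphic to one of
the $P_b$ in the definition of admissibility.

Choose one initial idempotent $\varepsilon$ for each isomorphism class of the
modules $H\varepsilon$. The corresponding set is
$b(\varepsilon)=\{p;\ \varepsilon M_p\neq0\}$. For $p\in b(\varepsilon)$ choose
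a basis vector $u_p$ of the line $\varepsilon M_p$. Define a representation $N$
by
$$N_0=\bigoplus_\varepsilon H\varepsilon,\qquad N_p=M_p,$$
where $\pi_p$ sends $h\in H\varepsilon$ to $hu_p$ if $p\in b(\varepsilon)$, and
to $0$ otherwise. Another choice of the $u_p$ multiplies each $\pi_p$ by a
nonzero scalar, which does not change the isomorphism class of $N$.

We may therefore take $u_p=\pi_p(u)$, where $u$ spans $\varepsilon M_0$. By
Remark \ref{projective}, the map $h\mapsto hu$ is an isomorphism from
$H\varepsilon=\Hom(\varepsilon M,M)$ onto $M^{b(\varepsilon)}_0$, and it
commutes with the maps $\pi_p$. Hence $N\simeq M$. The same idempotents and
modules give $N\simeq M'$. \fin

We can now prove the main result.

\begin{theorem}\label{main}
Let $X$ and $X'$ be curves with normalizations $Y$ and $Y'$. Then $\D(X)$ and
$\D(X')$ are Morita equivalent if and only if there are an isomorphism
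$\varphi:Y\to Y'$ and a bijection $x\mapsto x'$ between their multibranch
points such that
$$\varphi(b_x)=b_{x'}\qquad\mbox{and}\qquad\varphi_*\T_x=\T_{x'}$$
for all $x$. Here $\varphi_*$ relabels the spaces of a representation by means
of $\varphi$.
\end{theorem}

\pf Let $R$ and $R'$ be the coordinate rings. If $\varphi$ exists, we use it to
identify $Y$ with $Y'$. Then $\ind\rho(R)=\ind\rho(R')$, and Corollary
\ref{sufficient} applies.

For the converse, identify $\D(R')$ with $e\Mat_n(\D(R))e$, for a full
idempotent $e$. Put $J=J(R)$ and $S=\D(R^+)$, and use primes for the objects
attached to $R'$. Passing to rings of fractions, we get $Q'=e\Mat_n(Q)e$. The
map $\mathfrak a\mapsto e\Mat_n(\mathfrak a)e$ is an isomorphism between the
lattices of ideals, so $J'=e\Mat_n(J)e$ by Proposition \ref{functor}(c).

The ring $e\Mat_n(S)e$ is simple and has $J'$ as a nonzero right ideal. The
first paragraph of the proof of Proposition \ref{bimodule} shows that it equals
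$\{\eta\in Q';\ J'\eta\subseteq J'\}$, which is $S'$. So
$S'/J'=e\Mat_n(S/J)e$, and we obtain an isomorphism of $\D(R')$-$S'$-bimodules
\begin{equation}\label{compare}
\bigoplus_{p'}R'_{p'}\otimes_k\Delta'_{p'}\ \simeq\
\bigoplus_p\,(eR_p^n)\otimes_k(\Delta_p^ne).
\end{equation}
Here $R_p$ is the space of $\rho(R)$ at $p$, and the sums run over the points
that lie above multibranch points. All the factors are nonzero, since $e$ is
full. The modules $\Delta_p^ne$ are simple, pairwise non isomorphic, and have
endomorphism ring $k$. Comparing isotypic components in (\ref{compare}), we
find a bijection $p\mapsto p'$ such that
\begin{equation}\label{match}
\Delta_p^ne\simeq\Delta'_{p'}\ \mbox{ over }S',\qquad
eR_p^n\simeq R'_{p'}\ \mbox{ over }\D(R').
\end{equation}

Compose the equivalences between $\D(Y)$, $S$, $S'$ and $\D(Y')$. By the first
part of (\ref{match}), the result sends $\delta_p$ to $\delta_{p'}$.
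Proposition \ref{marked} gives an isomorphism $\varphi:Y\to Y'$ with
$\varphi(p)=p'$. From now on we use $\varphi$ to regard $\rho(R')$ as a
representation on $Y$.

The idempotent $e$ acts on $\rho(R)^n$. Let $M$ be its image. Since $e$ is
full, $\ind M=\ind\rho(R)$, and so $M$ is admissible. Furthermore,
$$\End(M)=e\Mat_n(\D(R)/J)e=\D(R')/J'=\End(\rho(R'))$$
and $M_p=eR_p^n$. By the second part of (\ref{match}) and Proposition
\ref{reconstruct}, we have $M\simeq\rho(R')$. Therefore
$\ind\rho(R)=\ind\rho(R')$.

Finally, the sets $b_x$ are the maximal ones among the supports of the elements
of $\ind\rho(R)$, and $\T_x$ consists of the elements supported on $b_x$. The
same holds for $X'$, and the theorem follows. \fin

The only restriction on a type is the one that we have already met.

\begin{theorem}\label{realize}
Let $Y$ be a smooth curve and let $b_1,\ldots,b_s\subset Y$ be disjoint finite
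sets, each with at least two points. Let $M^j$ be a reduced representation
supported on $b_j$. Then there is a curve with normalization $Y$ whose singular
points $x_1,\ldots,x_s$ satisfy $b_{x_j}=b_j$ and
$\rho_{x_j}\simeq P_{b_j}\oplus M^j$. In particular, the types supported on $b$
are exactly the finite sets of indecomposable reduced representations supported
on $b$ that contain $P_b$, and they can be prescribed independently at
different points.
\end{theorem}

\pf Take $N\geq1$ at least as large as all the dimensions of the $M^j_p$. For
$p\in b_j$, embed $M^j_p$ in $\m_p^N/\m_p^{2N}$. Then $M^j_0$ becomes a
subspace with square zero of $\bigoplus_{p\in b_j}A/\m_p^{2N}$, and
$U_j=k\cdot1\oplus M^j_0$ is a local subalgebra. The inverse image $R$ of
$\prod_jU_j$ has finite codimension in $A$. So it is the coordinate ring of a
curve with normalization $Y$, and the fibres over its singular points are the
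$b_j$.

For $p\in b_j$ we have $R_p^+=k\oplus M_p^j$. Suppose that $c+u\in U_j$
vanishes at all the components other than $p$. Then $c=0$ because $b_j$ has
another point, and $u=0$ because $M^j$ is reduced. Thus $R_p^-=0$, and
$\rho_{x_j}=P_{b_j}\oplus M^j$. \fin

The seminormalization of $X$ is obtained from $Y$ by identifying the points of
each set $b_x$. Hence we have the following consequence.

\begin{corollary}\label{two}
If $\D(X)$ and $\D(X')$ are Morita equivalent, then $X$ and $X'$ have
isomorphic seminormalizations. The converse holds if $X$ has at most two
branches at each point.
\end{corollary}

\pf The first assertion is contained in Theorem \ref{main}. In a reduced
representation supported on $b=\{p,q\}$, both $\pi_p$ and $\pi_q$ are
bijective. So $\{P_b\}$ is the only type with two branches. \fin

\section{Factor Algebras, Gorenstein Curves and Plane Singularities}

By Proposition \ref{functor}(c), the algebra $H(X)$ is the product of the
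algebras $\End(\rho_x)$ over the multibranch points. The construction of
Theorem \ref{realize} lets us say exactly which algebras arise. Following the
usage of operator theory, we say that an algebra $H$ acts {\it reflexively} on
a module $U$ if the action is faithful and every linear endomorphism of $U$
that preserves all the submodules comes from $H$.

\begin{theorem}\label{algebras}
A finite dimensional algebra is isomorphic to $H(X)$, for some curve $X$, if
and only if it is a finite, possibly empty, product of algebras $H$ with the
following property: there is an idempotent $\varepsilon\in H$ such that
$\varepsilon H\varepsilon=k$ and $H$ acts reflexively on $H\varepsilon$. The
normalization of $X$ may be chosen arbitrarily.
\end{theorem}

\pf Let $M=\rho_x$ and $H=\End(M)$, and let $\varepsilon$ be a projection onto
a summand $P_{b_x}$. Then $\varepsilon H\varepsilon=k$ and
$H\varepsilon\simeq M_0$. Since the $\pi_p$ are surjective, $H$ is the algebra
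of all endomorphisms of $M_0$ that preserve the submodules $\ker\pi_p$. So the
action is reflexive.

Conversely, let $H$ and $\varepsilon$ be as in the statement and put
$U=H\varepsilon$. Since $\End_k(U)$ has finite dimension, $H$ is the stabilizer
of finitely many proper submodules $K_1,\ldots,K_r$. We may add two copies of
the zero submodule to this list. Label the list by a set $b$ of points of a
smooth curve. The maps $U\to U/K_i$ then form a reduced representation $M$ with
$\End(M)=H$. As $\varepsilon$ is primitive, $U$ has a unique maximal submodule,
and it contains all the $K_i$. A nonzero functional that vanishes on it defines
a nonzero morphism $M\to P_b$, so $P_b$ is a summand of $M$. Now apply Theorem
\ref{realize}, with one singular point for each factor. \fin

Reduced representations have a duality. Given $M$, let $M^\sharp_p$ be the dual
space $M_p^*$ and let $M_0^\sharp\subseteq\bigoplus_pM_p^*$ be the annihilator
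of $M_0$. Passing to the annihilator exchanges the conditions ``$M_0$ projects
onto $M_p$'' and ``$M_0\cap M_p=0$''. So $M^\sharp$ is reduced. This operation
respects direct sums, and $M^{\sharp\sharp}\simeq M$.

\begin{theorem}\label{gorenstein}
The ring $\D(X)$ is Morita equivalent to the ring of differential operators on
a Gorenstein curve if and only if every type $\T_x$ of $X$ is stable under
$M\mapsto M^\sharp$.
\end{theorem}

\pf We use Rosenlicht's description of the dualizing module (see \cite[Chapter
IV]{Se}). It says that a completed local ring $\OO$ is Gorenstein if and only
if $\OO$ equals its orthogonal in $\bigoplus_pk((t_p))$ for a pairing
$\langle f,g\rangle=\sum_p\operatorname{res}_p(fg\,\omega)$, where $\omega$ is
a differential that is nonzero on every branch. In that case the orders of the
poles of $\omega$ are the exponents $n_p$ of the conductor.

Suppose that $\OO$ is Gorenstein. The pairing is perfect on each
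$E_p=k[t_p]/(t_p^{n_p})$, and the image of $\OO$ in $\bigoplus E_p$ is its own
orthogonal. Therefore $R_p^-$ is the orthogonal of $R_p^+$ in $E_p$. We get a
perfect pairing on each $R_p$, for which $(\rho_x)_0$ is its own orthogonal.
Thus $\rho_x\simeq\rho_x^\sharp$, and the condition is necessary by Theorem
\ref{main}.

Now let $\T$ be a stable type supported on $b$, and let $M$ be the direct sum
of its elements. Take $N\geq\dim M_p$ for all $p$, choose local parameters
$t_p$, and put $E_p=k[t_p]/(t_p^{6N})$ and $\omega=t_p^{-6N}dt_p$. Write
$E_p=E_p'\oplus E_p''$, where $E_p'$ is spanned by the monomials of degree less
than $3N$ and $E_p''$ by the others. These subspaces are isotropic and dual to
each other. Embed $M_p$ in the span of $t_p^{2N},\ldots,t_p^{3N-1}$ and set
$$W=k\cdot1\oplus M_0\subseteq\bigoplus_pE'_p,\qquad
W'=W^\perp\cap\bigoplus_pE''_p,\qquad U=W\oplus W'.$$
Then $U=U^\perp$. All the elements of $\mathfrak n=M_0\oplus W'$ have order at
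least $2N$ on every branch. So, for $f,g,h\in\mathfrak n$, we have
$\langle fg,h\rangle=0$ and $\langle fg,1\rangle=\langle f,g\rangle=0$. Hence
$\mathfrak n^2\subseteq U^\perp=U$, and $U$ is a local subalgebra. As in the
proof of Theorem \ref{realize}, it defines a singular point with fibre $b$.
This point is Gorenstein because $U=U^\perp$.

The space $W$ projects onto $W_p=k\oplus M_p$ and meets $E_p$ in zero. By
duality, $W'$ projects onto $E_p''$ and meets $E_p$ in the annihilator of $W_p$
in $E_p''$. So the representation of the point is
$(P_b\oplus M)\oplus(P_b\oplus M)^\sharp$, and its type is $\T$. Doing this for
every multibranch fibre of $X$, we obtain a Gorenstein curve to which Theorem
\ref{main} applies. \fin

Consider now a set $b=\{1,2,3\}$ of three points. By Gabriel's theorem
\cite{Ga} there are twelve indecomposable representations supported on $b$, and
five of them are reduced. They are $P=P_b$, the three representations
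$P_{ij}=P_{\{i,j\}}$, and the representation $T$ given by three pairwise
independent functionals on $k^2$. So there are $16$ types on $b$. The duality
exchanges $P$ with $T$ and fixes each $P_{ij}$, so $8$ of these types come from
Gorenstein points. For plane singularities the type can be read from the
equations.

\begin{proposition}\label{three}
Let $\OO=k[[u,v]]/(f_1f_2f_3)$ be reduced, with each $f_i$ irreducible. Its
type contains $P$ and $T$. For $\{i,j,l\}=\{1,2,3\}$, it contains $P_{ij}$ if
and only if $f_l\notin(f_i,f_j)$.
\end{proposition}

\pf Let $\alpha$, $\beta_{ij}$ and $\tau$ be the multiplicities of $P$,
$P_{ij}$ and $T$ in the representation $M$ given by (\ref{local}). Put
$K_i=\ker\pi_i$, and write $\lambda$ for the colength of an ideal of
$k[[u,v]]$. We compute the dimensions of $M_0/(K_1+K_2+K_3)$, $M_0/(K_i+K_j)$
and $M_i$, first from (\ref{local}) and then summand by summand. This gives
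$$\lambda(f_1,f_2,f_3)=\alpha,\qquad \lambda(f_i,f_j)=\alpha+\beta_{ij},\qquad
\lambda(f_i,f_jf_l)=\alpha+\beta_{ij}+\beta_{il}+\tau.$$
Intersection multiplicities are additive, so $\tau=\alpha\geq1$. Moreover,
$\beta_{ij}=0$ exactly when $(f_i,f_j)=(f_1,f_2,f_3)$. \fin

Any reduced curve germ with $r$ branches can be placed on a given set of $r$
points of $Y$, by choosing local parameters at these points. The germs in the
next two examples are compared in this way.

\begin{example}\label{cusps}
Let $f_1=v^2-u^3$, $f_2=v^2+u^3$, $f_3=v^2-2u^3$ and $g_3=v^2-2u^3+u^2v$. Each
of the germs $f_1f_2f_3=0$ and $f_1f_2g_3=0$ consists of three ordinary cusps
with pairwise intersection multiplicity $6$. So they are equisingular, and they
have the same semigroup of values \cite{Wa}.

We have $(f_1,f_2,f_3)=(v^2,u^3)$, of colength $6$, and
$(f_1,f_2,g_3)=(v^2,u^3,u^2v)$, of colength $5$. By Proposition \ref{three},
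the types are $\{P,T\}$ and $\{P,T,P_{12},P_{13},P_{23}\}$. Hence two curves
that have these germs as their only singularities never have Morita equivalent
rings of differential operators.
\end{example}

\begin{example}\label{lines}
Consider $r\geq4$ distinct lines through the origin of the plane, labelled by
$b\subset Y$. Restrict the forms of degree $d$ to the lines. For $d\geq r-1$ we
obtain all of $k^r$. For $d\leq r-2$ we obtain a reduced representation
$M^{(d)}$, with $\dim M^{(d)}_0=d+1$ and $\dim M_p^{(d)}=1$ for $p\in b$. Any
$d+1$ of its $r\geq d+2$ functionals are independent, so its endomorphisms are
scalars. The type of the union of the lines is therefore
$$\{M^{(0)},M^{(1)},\ldots,M^{(r-2)}\}.$$
The representation $M^{(1)}$ determines the labelled lines up to a linear
change of coordinates. By Theorem \ref{main}, for a curve with this single
singularity the Morita class of $\D(X)$ determines the configuration of lines.
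In particular, once there are four branches, one seminormalization carries
infinitely many Morita classes.

For each configuration, Theorem \ref{realize} also gives a curve with one
singular point, with fibre $b$ and representation $P_b\oplus M^{(1)}$. These
curves again fall into infinitely many Morita classes, although all of them
have
$$H(X)\simeq\begin{pmatrix}k&0\\ k^2&k\end{pmatrix}.$$
\end{example}

\begin{remark}
The type of a given point is computed by linear algebra modulo the conductor.
For five or more branches the star quiver is wild, so by Theorem \ref{realize}
no explicit list of all types can be expected. We have not determined which
types come from plane singularities with four or more branches.
\end{remark}

\end{document}
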